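\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\nn}{\nonumber}
\newcommand{\as}{\alpha_s}
\newcommand{\eps}{\epsilon}
\newcommand{\MS}{\overline{\mathrm{MS}}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cB}{\mathsf{B}}

\title{Helicity TMD matching and time-like DGLAP splitting functions\\ to all orders at small momentum fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, to all orders in $\as$ and for arbitrary $N_c$ and $N_f$, the leading small-$z$ logarithms of the time-like helicity splitting functions and of the twist-2 matching coefficients of helicity transverse-momentum-dependent (TMD) fragmentation functions in the $\MS$ scheme. These quantities were known through three loops. Our results follow from closed evolution equations in $4-2\eps$ dimensions, which we derive from the subleading soft-gluon theorem and the soft-quark theorem. The leading small-$x$ logarithms in the matching of helicity TMD parton distributions are obtained to all orders from the equations of Bartels, Ermolaev and Ryskin. We give explicitly the $\ln^6z$ terms of the N$^3$LO time-like splitting matrix and the $\ln^7z$ and $\ln^7x$ terms of the N$^4$LO matching coefficients, and we sum the non-singlet and pure-gluon series in closed form. Combined with Collins-Soper evolution, this provides a joint resummation of Sudakov and leading small-$x$ or small-$z$ logarithms for helicity TMDs.
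\end{abstract}

\section{Introduction}
\label{sec:introduction}
Helicity Transverse-Momentum-Dependent (TMD) Parton Distribution Functions (PDFs) and Fragmentation Functions (FFs) describe how longitudinal spin is transferred between hadrons and partons of given transverse momentum. At small transverse distance they are matched onto collinear PDFs and FFs. Zhu recently computed this matching at N$^3$LO and extracted from it the NNLO space-like and time-like DGLAP splitting functions~\cite{Zhu:proc,Zhu:hel}. Each order brings two more powers of $\ln x$ or $\ln z$, so the expansion fails when $\as\ln^2x\sim1$. The resummation of these logarithms together with the Sudakov logarithms~\cite{Collins:1984kg} was left open in Ref.~\cite{Zhu:proc}.

For unpolarized hadrons, the leading-power logarithms in the matching have been resummed for TMD PDFs~\cite{Marzani:2015oyb} and, with the method of Ref.~\cite{Vogt:2011jv}, for TMD FFs~\cite{Luo:2020epw,Zhu:lin}. Helicity is suppressed by one power of the momentum fraction, and its leading logarithms include non-ladder contributions. In space-like kinematics they were summed for $g_1$ by Bartels, Ermolaev and Ryskin (BER)~\cite{BER,Blumlein:1996hb}, using the infrared evolution equations of Kirschner and Lipatov~\cite{Kirschner:1983di}. The polarized dipole formalism~\cite{Kovchegov:2015pbl,Cougoulic:2022gbk} gives the small-$x$ asymptotics of helicity TMDs, as reviewed in Ref.~\cite{Caucal:2026}; it differs slightly from BER starting at four loops~\cite{Borden}. A unified treatment of Sudakov, DGLAP and small-$x$ logarithms for quark TMD PDFs was recently proposed in Ref.~\cite{Mukherjee:2026}. To our knowledge, none of these works gives the $\MS$ helicity matching coefficients to all orders, and no resummation is available for the time-like singlet helicity splitting matrix.

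Here we obtain these results in the double-logarithmic approximation. The main step is a derivation of evolution equations directly in time-like kinematics. We use the ordered-emission picture of jet evolution~\cite{Mueller:1981ex,Bassetto:1983mvz} and the Kirschner-Lipatov idea of isolating one extreme emission, which for us is the one at the largest angle. For unpolarized fragmentation, angular evolution in $4-2\eps$ dimensions was developed in Ref.~\cite{Neill:2020bwv}, and soft theorems were applied to detector operators in Ref.~\cite{Chang:2025zib}. The spin and orbital operators that we encounter are analogues of those in Ref.~\cite{Cougoulic:2022gbk}. What makes the equations close at finite $N_c$ is a pair of identities for these operators, derived in Sec.~\ref{sec:identities}.

\section{Operator definitions}
We use the helicity TMD PDFs of Refs.~\cite{Zhu:proc,Zhu:hel},
\begin{align}
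\Delta\mathcal B_{q}(x,b_\perp)&=\int\frac{db^-}{2\pi}e^{-ixb^-P^+}\langle P,+|\bar\chi_n(0,b^-,b_\perp)\frac{\slashed{\bar n}}{2}\gamma_5\chi_n(0)|P,+\rangle\,,\nn\\
\Delta\mathcal B_{g}(x,b_\perp)&=xP^+\,i\eps_{\perp\mu\nu}\int\frac{db^-}{2\pi}e^{-ixb^-P^+}\langle P,+|\mathcal A^{a,\mu}_{n\perp}(0,b^-,b_\perp)\mathcal A^{a,\nu}_{n\perp}(0)|P,+\rangle\,,
\end{align}
and the crossed definitions for the FFs. We label a final-state parton by its light-cone momentum $E_i=p_i^+$, its complex direction $w_i=(p_i^1+ip_i^2)/p_i^+$ and its helicity $h_i$, and set $\sigma_i=\mathrm{sign}\,h_i$. Consider a jet of total momentum $E$ and zero transverse momentum, initiated by a parton $s$ of positive helicity. The partonic TMD FF for the species $r$ is the weighted number density
\begin{align}
\label{eq:FF}
\Delta\mathcal F_{r/s}(z,b_\perp/z)=\Big\langle\sum_{i\in r}\sigma_i\,\delta(z-E_i/E)\,e^{iE\,\vec w_i\cdot\vec b_\perp}\Big\rangle_s\,.
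\end{align}
In all matrices the column labels the parent and the row labels the daughter. In the singlet basis $(q,g)$, the row $q$ is summed over all quarks and antiquarks.

We take moments $\int_0^1dz\,z^{N-1}$, so that $N^{-k-1}$ corresponds to $(-\ln z)^k/k!$, and define
\begin{align}
a=\frac{\as}{2\pi}\,,\qquad \mu_b=\frac{2e^{-\gamma_E}}{b_T}\,,\qquad t=a\Big(\frac{\mu}{\mu_b}\Big)^{2\eps}.
\end{align}
Let $\Phi^{S}$ and $\Phi^{T}$ be the bare partonic TMD PDF and FF, divided by their Sudakov factors, which do not depend on $x$ or $z$ at fixed Collins-Soper scale $\zeta$. We write $\Phi=1+\sum_nt^n\Phi_n(N,\eps)$, and use a subscript $n$ for the $n$-loop coefficient of any series. The leading double logarithms are the part of $\Phi_n$ that is homogeneous of degree $-2n$ in $(N,\eps)$. Coupling renormalization and the $\mathcal O(\eps)$ terms of the spin algebra are less singular. At this accuracy, mass factorization at $\mu=\sqrt\zeta=\mu_b$ reads
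\begin{align}
\label{eq:mf}
\Phi^S=I\,\Gamma^S\,,\quad -\eps t\partial_t\Gamma^S=\gamma^S\Gamma^S\,,\qquad\qquad
\Phi^T=\Gamma^TC\,,\quad -\eps t\partial_t\Gamma^T=\Gamma^T\gamma^T\,.
\end{align}
Here $\gamma^{S,T}$ are the moments of the splitting functions and do not depend on $\eps$. The matching coefficients $I$ and $C$ are finite at $\eps=0$, where
\begin{align}
\label{eq:homog}
\gamma_n\propto N^{1-2n}\,,\qquad I_n,\,C_n\propto N^{-2n}\,.
\end{align}
Our results are unchanged by any finite renormalization of $\gamma_5$ that is itself free of leading logarithms.

\section{The double-logarithmic evolution of bare helicity TMDs}
\subsection{Soft operators}
In the double-logarithmic approximation, emissions are strongly ordered in the formation time $1/(E|w|^2)$. Each is described by a tree-level soft factor $S$, and the virtual corrections follow from unitarity. We integrate the latest emission first. A measurement $U$ then becomes an operator on the earlier partons, and one emission adds to it
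\begin{align}
\label{eq:step}
a\int\Big(\frac{E|w|}{\mu}\Big)^{-2\eps}\frac{E\,dE\,d^2w}{\pi}\ \sum\Big(S^\dagger US-\tfrac12\{S^\dagger S,U\}\Big)\,,
\end{align}
where the sum runs over the species, color and helicity of the new parton.

The variables of the latest emission occur in this step only. Each step must therefore supply two logarithms by itself, and we keep only the coefficient of $1/(E^2|w|^2)$ in the sum. We call it the \emph{logarithmic part}. The angular logarithm comes from directions that are far from a cluster of earlier partons, placed near $w=0$, but much closer to it than to any other parton. The partons of the cluster were formed earlier and at smaller angles. They are thus harder than the new one, and the soft theorems apply.

For a gluon of positive helicity, the leading and subleading soft theorems~\cite{Low,Casali:2014xpa} give
\begin{align}
S^a_+=\sum_i\frac{T_i^a}{w-w_i}\Big[\frac1E+\frac{E_i\partial_{E_i}+h_i+(\bar w-\bar w_i)\bar\partial_i}{E_i}\Big]\,,\qquad \bar\partial_i=\frac{\partial}{\partial\bar w_i}\,.
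\end{align}
The factor $S_-$ follows by conjugating all directions and reversing $h_i$. Far from the cluster,
\begin{align}
\label{eq:S}
S_+=\frac1E\Big(\frac Tw+\frac D{w^2}\Big)+\frac{\bar w}{w}\bar P+\frac Rw+\dots\,,\qquad
S_-=\frac1E\Big(\frac T{\bar w}+\frac{\bar D}{\bar w^2}\Big)+\frac{w}{\bar w}P-\frac{R^\dagger}{\bar w}+\dots\,,
\end{align}
where the omitted multipoles do not enter any logarithmic part below. The coefficients are one-body operators in the adjoint representation:
\begin{gather}
T=\sum_iT_i\,,\qquad D=\sum_iT_iw_i\,,\qquad P=\sum_i\frac{T_i}{E_i}\partial_i\,,\qquad
R=\sum_i\frac{T_i}{E_i}\big(E_i\partial_{E_i}+h_i-\bar w_i\bar\partial_i\big)\,,\nn\\
X\equiv R+R^\dagger=\sum_i\frac{T_i}{E_i}(2h_i+\ell_i)\,,\qquad \Lambda\equiv\sum_i\frac{T_i}{E_i}h_i\,,\qquad \ell=w\partial-\bar w\bar\partial\,.
\end{gather}
Adjoints refer to the measure $E\,dE\,d^2w$, with $\bar D=D^\dagger$ and $\bar P=-P^\dagger$.

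A soft quark field of given flavor and chirality couples to the cluster through a fermionic one-body operator $Q_\alpha$ and its adjoint; see Ref.~\cite{softquark} for the soft-quark theorem. The operator $Q_\alpha$ converts $q_+$ into $g_+$ with amplitude $t^a_{\alpha\beta}/\sqrt{E_i}$, and it also converts $g_-$ into $\bar q_-$. For a soft quark of positive helicity and color $\alpha$,
\begin{align}
\label{eq:Sq}
S_\alpha=-\frac{Q_\alpha}{\sqrt E\,w}+\dots\,,\qquad [T^a,Q_\alpha]=-(t^aQ)_\alpha\,.
\end{align}
The sign relative to Eq.~\eqref{eq:S} is fixed by the two soft limits of the $q_+\to q_+g_+$ splitting amplitude, $t^a\sqrt{1+E_g/E_q}\,/[E_g(w_g-w_q)]$. The CP image of Eq.~\eqref{eq:Sq} describes a soft $\bar q_-$. Up to a phase it is $Q^\dagger/(\sqrt E\,\bar w)$.

Partons outside the cluster and the Wilson line add terms to $S$ that are regular at $w=0$. Each soft factor has poles in only one of $w$ and $\bar w$. A term $1/|w|^2$ thus needs the singular parts of both $S$ and $S^\dagger$, and the regular terms drop out. Derivatives acting on logarithms, or on $(E|w|)^{-2\eps}$, are subleading as well.

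Let $O_r$ be the logarithmic part generated by the measurement $\sigma/E$ on a new parton of species $r$. Let $O^c_r$ be the one generated by $T^c\sigma/E$. For adjoint operators we write $(U\circ W)^c=-if^{cab}U^aW^b$. The color algebra, together with $if^{abc}T_i^aT_i^b=-\frac12C_AT_i^c$, gives
\begin{align}
\label{eq:alg}
T\circ U+U\circ T=C_AU\,,\qquad D\circ P+P\circ D-\bar D\circ\bar P-\bar P\circ\bar D=C_A(X-2\Lambda)\,.
\end{align}
From Eqs.~\eqref{eq:S}, \eqref{eq:Sq} and \eqref{eq:alg} we find
\begin{align}
\label{eq:O}
O_g&=2\big(T\cdot X+\bar D\cdot\bar P-D\cdot P\big)\,,& O_g^c&=2C_A\Lambda^c\,,\nn\\
O_q&=\sum\pm[Q^\dagger_\alpha,Q_\alpha]\,,& O_q^c&=\sum\pm\,t^c_{\alpha\beta}\{Q^\dagger_\alpha,Q_\beta\}\,.
\end{align}
The sums run over flavors and over the two chiralities, which enter with opposite signs. The octet operators $O^c_r$ are one-body operators, while the singlets $O_r$ also contain two-body terms. On a single parton $s$,
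\begin{gather}
O_r=M_{rs}\frac{\sigma_s}{E_s}\,,\qquad O^c_r=(M_8)_{rs}\,T^c_s\frac{\sigma_s}{E_s}\,,\nn\\
\label{eq:M}
M=\begin{pmatrix}C_F&-N_f\\2C_F&4C_A\end{pmatrix},\qquad
M_8=\begin{pmatrix}C_F-C_A/2&-N_f/2\\C_A&2C_A\end{pmatrix},\qquad
G\equiv\begin{pmatrix}C_F&0\\0&C_A\end{pmatrix}.
\end{gather}

\subsection{Two identities}
\label{sec:identities}
\emph{(i) The operators $T,D,\bar D,P,\bar P,X,Q,Q^\dagger$ receive no logarithmic part from Eq.~\eqref{eq:step}.}

Their linear span is invariant under translations of $w$, so we may center the emitting cluster at the origin. Split such an operator as $Y+Y_j$, where $j$ is the new parton. For $Y$, only the terms $T/(Ew)$ and $T/(E\bar w)$ of the soft factors contribute. They give $-[T^a,[T^a,Y]]$, which is $-C_AY$ for the adjoint operators and $-C_FQ$ for $Q$.

For $Y_j$, insertion of Eq.~\eqref{eq:S} gives the following contributions of a new gluon:
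\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$Y_j$&$T_j$&$T_jw$&$T_j\bar\partial/E$&$T_j(2h+\ell)/E$\\ \hline
$h=+1$&$T\circ T$&$T\circ D$&$T\circ\bar P$&$T\circ R+R^\dagger\circ T$\\ \hline
$h=-1$&$T\circ T$&$D\circ T$&$\bar P\circ T$&$T\circ R^\dagger+R\circ T$\\ \hline
\end{tabular}
\end{center}
In the last column we used that $2+\ell$ annihilates $\bar w/w$ and $1/w^2$. By Eq.~\eqref{eq:alg} each column sums to $+C_AY$, and $\bar D$ and $P$ follow by conjugation. A new quark could contribute only to $X$, but for it $2h+\ell=1+\ell$ annihilates $1/w$.

For $Q_j$, take $j$ to be a $q_+$ in the amplitude and a $g_+$ in its conjugate. This gives $-T^at^aQ=T^a[T^a,Q]$. Hermitian conjugation followed by CP gives the remaining term, $-[T^a,Q]T^a$, in which $j$ is a $g_-$ in the amplitude and a $\bar q_-$ in its conjugate. The sum is $+C_FQ$, which proves (i).

\medskip
\emph{(ii) The terms of $O_r$ that connect the new parton to the cluster have the logarithmic part}
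\begin{align}
\label{eq:cross}
-4\,T^cO^c_r\,.
\end{align}
For $O_g/2$ the connecting terms are
\begin{align}
T_j^c\Big[\frac{T^c(2h+\ell)-D^c\partial+\bar D^c\bar\partial}{E}+X^c-wP^c+\bar w\bar P^c\Big]\,.
\end{align}
A new quark again gives nothing. With $\langle U,V,W\rangle=if^{abc}U^aV^bW^c$, the two gluon helicities give
\begin{align}
+:\ \ &\langle T,T,R\rangle+\langle R^\dagger,T,T\rangle-\langle P,D,T\rangle+\langle T,\bar D,\bar P\rangle+\langle T,X,T\rangle-\langle T,P,D\rangle+\langle\bar D,\bar P,T\rangle\,,\nn\\
-:\ \ &\langle T,T,R^\dagger\rangle+\langle R,T,T\rangle-\langle T,D,P\rangle+\langle\bar P,\bar D,T\rangle+\langle T,X,T\rangle-\langle D,P,T\rangle+\langle T,\bar P,\bar D\rangle\,.
\end{align}
A bracket with two $T$'s and an adjoint operator $U$ in any position equals $-\frac12C_A\,T\cdot U$. These brackets add up to $-2C_A\,T\cdot X$. For the other eight we use $\langle T,U,W\rangle=\langle U,W,T\rangle=-T\cdot(U\circ W)$ and Eq.~\eqref{eq:alg}, and obtain $2C_A\,T\cdot(X-2\Lambda)$. The orbital terms cancel, and the total is $-4C_A\,T\cdot\Lambda$. This is Eq.~\eqref{eq:cross} for $r=g$.

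For $[Q^\dagger,Q]$ the connecting terms are $2Q^\dagger Q_j+2Q_j^\dagger Q$. In the interference of $q_+$ with $g_+$, each of them gives $-2T^c\,Q^\dagger t^cQ$. The interference of $\bar q_-$ with $g_-$ is the CP image. Together they give $-4T^ct^c_{\alpha\beta}\{Q_\alpha^\dagger,Q_\beta\}$, which is Eq.~\eqref{eq:cross} for $r=q$.

\subsection{Time-like evolution}
Let a parton $s$ of momentum $E$ radiate, with all emissions restricted to $|w|<\theta$ and $E'|w|^2>\kappa$. We write the averages of the operators~\eqref{eq:O} in the resulting state as
\begin{align}
\label{eq:FV}
\langle O_r\rangle=F_{rs}(E,\kappa)\frac{\sigma_s}{E}\,,\qquad \langle O^c_r\rangle=V_{rs}(E,\kappa)\,T_s^c\frac{\sigma_s}{E}\,,
\end{align}
leaving $\theta$ implicit. These forms follow from translation and rotation invariance in $w$, power counting, parity and charge conjugation. At $E\theta^2=\kappa$ there is no phase space, so that $F=M$ and $V=M_8$.

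A derivative with respect to $\ln\theta^2$ selects the emission at the largest angle, with momentum $E'$ and $|w|=\theta$. The partons present before it develop into a cluster $\cA$, and the new parton develops into a cluster $\cB$. Both clusters are small compared with $\theta$ and radiate independently. The operator splits into three parts.
\begin{enumerate}
\item The part acting on $\cB$ reduces by Eq.~\eqref{eq:FV} to $F(E',\kappa)\,\sigma/E'$ on the new parton. This generates $O$ on the earlier partons, whose average is $F(E,E'\theta^2)$. The same holds for $V$.
\item The part acting on $\cA$ receives the eikonal double commutator. This vanishes for $O_r$ and gives a factor $-C_A$ for $O_r^c$.
\item The part connecting $\cA$ to $\cB$ exists only for $O_r$. It is a sum of products of the operators in (i), one from each cluster, so later emissions do not change it. Identity (ii) then gives $-4V(E,E'\theta^2)G$.
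\end{enumerate}
With $t(E')=a(E'\theta/\mu)^{-2\eps}$, we obtain the closed system
\begin{align}
\label{eq:evol}
\frac{\partial F(E,\kappa)}{\partial\ln\theta^2}&=\int_{\kappa/\theta^2}^E\frac{dE'}{E'}\,t(E')\Big[F(E',\kappa)F(E,E'\theta^2)-4V(E,E'\theta^2)G\Big]\,,\nn\\
\frac{\partial V(E,\kappa)}{\partial\ln\theta^2}&=\int_{\kappa/\theta^2}^E\frac{dE'}{E'}\,t(E')\Big[V(E',\kappa)V(E,E'\theta^2)-C_AV(E,\kappa)\Big]\,.
\end{align}

We now return to Eq.~\eqref{eq:FF}. Up to factors $1+\mathcal O(\eps)$, its phase restricts the detected parton to the cone $|w|<\theta=\mu_b/E$. An emission outside the cone contributes only if the detected parton stays in the inner cluster. It is then eikonal and sees only the total color, so such emissions build the Sudakov factor that we divided out. Inside the cone, the measurement is a one-body color singlet, and only the first of the three parts survives. For a detected momentum $zE$,
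\begin{align}
\label{eq:evolPhi}
\frac{\partial\Phi^T(z,E)}{\partial\ln\theta^2}=\int_{zE}^E\frac{dE'}{E'}\,t(E')\,\Phi^T(zE/E',E')\,F(E,E'\theta^2)\,.
\end{align}

Let $f$ and $u$ be the moments of $tF$ and $tV$ in the variable $\kappa/(E\theta^2)$, with $t=t(E)$. At order $t^k$, the derivative in Eq.~\eqref{eq:evol} becomes $N-k\eps$, with a boundary term from $E\theta^2=\kappa$. Each factor $t(E')=t\,(E'/E)^{-2\eps}$ shifts a moment by $-2\eps$. Hence, with $u_0=0$ and $\Phi_0=1$,
\begin{align}
\label{eq:T}
\big(N-(n-1)\eps\big)u_n(N)&=\delta_{n1}M_8+\sum_{k=1}^{n-1}u_k(N)\,u_{n-k}(N-2k\eps)+C_A\frac{u_{n-1}(N)-u_{n-1}(N-2\eps)}{2\eps}\,,\nn\\
\big(N-(n-1)\eps\big)f_n(N)&=\delta_{n1}M+\sum_{k=1}^{n-1}f_k(N)\,f_{n-k}(N-2k\eps)-\frac4N\,u_{n-1}(N-2\eps)\,G\,,\nn\\
-n\eps\,\Phi^T_n(N)&=\sum_{k=0}^{n-1}\Phi^T_k(N)\,f_{n-k}\big(N-2(k+1)\eps\big)\,.
\end{align}
These equations determine the bare helicity TMD FFs at every order.

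For the flavor differences of $\Delta q+\Delta\bar q$, the matrices~\eqref{eq:M} are replaced by their $qq$ entries. For $\Delta q-\Delta\bar q$ the antiquark is counted with the opposite sign. Then $O_q$ is an anticommutator and has no connecting term, so that $M=C_F$ and $G=0$.

\subsection{Space-like evolution}
For the PDFs we use the result of Refs.~\cite{Kirschner:1983di,BER}, in the matrix form of Ref.~\cite{Blumlein:1996hb}. With a lower cutoff $\lambda$ on all transverse momenta, the dependence on $\lambda$ comes from the softest parton. It is either a $t$-channel pair or a gluon attached to the external lines. The singlet and octet forward amplitudes $h$ and $v$, normalized as anomalous dimensions, then obey in four dimensions
\begin{align}
\label{eq:BER}
Nv=tM_8+v^2+C_At\,\partial_Nv\,,\qquad Nh=tM+h^2-\frac{4t}{N}\,vG\,.
\end{align}
In terms of the parabolic cylinder function $\mathcal D_p$, the solutions are
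\begin{align}
\label{eq:BERsol}
v=C_At\,\partial_N\ln\Big[e^{N^2/(4C_At)}\,\mathcal D_{M_8/C_A}\Big(\frac{N}{\sqrt{C_At}}\Big)\Big]\,,\qquad
h=\frac12\Big[N-\sqrt{N^2-4t\,(M-4vG/N)}\Big]\,.
\end{align}
Although we did not use them above, Eqs.~\eqref{eq:BER} are also the $\eps\to0$ limit of the first two lines of Eq.~\eqref{eq:T}, with $u\to v$ and $f\to h$.

In $4-2\eps$ dimensions, the loop of the softest parton carries the weight $t=a(\lambda/\mu)^{-2\eps}$, whatever its rapidity. No moment is shifted, and $-\partial/\partial\ln\lambda^2$ acts on an amplitude as $N+\eps t\partial_t$. We denote the amplitudes multiplied by this weight by $f^S$ and $u^S$.

For $\lambda\ll\mu_b$ the softest parton cannot resolve the two Wilson lines of the TMD operator. The operator then acts as a color singlet, like the photon in $g_1$, and $-\partial\Phi^S/\partial\ln\lambda^2=\Phi^Sf^S$. At $\lambda=\mu_b$, the integral over the total transverse momentum of any real radiation has no logarithmic range, so that $\Phi^S=1$. Thus $\Phi^S$ is the ordered exponential of $f^S$ between $\lambda$ and $\mu_b$. Sending $\lambda\to0$ at $\eps<0$ gives
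\begin{align}
\label{eq:Sp}
\big(N+(n-1)\eps\big)u^S_n&=\delta_{n1}M_8+\sum_{k=1}^{n-1}u^S_ku^S_{n-k}+C_A\partial_Nu^S_{n-1}\,,\nn\\
\big(N+(n-1)\eps\big)f^S_n&=\delta_{n1}M+\sum_{k=1}^{n-1}f^S_kf^S_{n-k}-\frac4Nu^S_{n-1}G\,,\qquad\quad -\eps t\partial_t\Phi^S=f^S\Phi^S\,.
\end{align}

\section{The collinear matching and time-like DGLAP evolution to all orders}
\subsection{Mass factorization}
Set $p=-\eps t\partial_t$ and $H(N,t)=f(N-2\eps,t)$. The last line of Eq.~\eqref{eq:T} is equivalent to $p\,\Phi^T=\sum_j(2^j/j!)(p^j\Phi^T)\,\partial_N^jH$. By Eq.~\eqref{eq:mf} we have $p^j(\Gamma^TC)=\Gamma^T(\gamma^T+p)^jC$, so $\Gamma^T$ can be removed from the left. Similarly, $\Gamma^S$ can be removed from the right in Eq.~\eqref{eq:Sp}. This leaves
\begin{align}
\label{eq:master}
(\gamma^T+p)\,C=\sum_{j\ge0}\frac{2^j}{j!}\big[(\gamma^T+p)^jC\big]\,\partial_N^jH\,,\qquad\quad p\,I+I\gamma^S=f^SI\,.
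\end{align}
At order $t^n$ the first equation reads $\gamma^T_n-n\eps\,C_n=\mathcal R_n(\eps)$. Since $H=\mathcal O(t)$, the remainder $\mathcal R_n$ contains $\gamma^T_k$ and $C_k$ only for $k<n$. The $f_k$ are regular at $\eps=0$, and by induction so is $\mathcal R_n$. The unique solution with $C_n$ finite is
\begin{align}
\label{eq:sol}
\gamma^T_n=\mathcal R_n(0)\,,\qquad C_n=-\frac{\mathcal R_n(\eps)-\mathcal R_n(0)}{n\eps}\,.
\end{align}
The same argument applies to $I$. All poles therefore factorize, and Eqs.~\eqref{eq:T} and \eqref{eq:Sp}--\eqref{eq:sol} give $\gamma^T$, $C$ and $I$ at any order.

At $\eps=0$, Eq.~\eqref{eq:master} states that $\hat\gamma=C^{-1}\gamma^TC$ satisfies $\hat\gamma=\sum_j(2\hat\gamma)^j\,\partial_N^jh/j!$. A left eigenvector of $\hat\gamma$ with eigenvalue $\gamma$ is thus a left eigenvector of $h(N+2\gamma)$ with the same eigenvalue. By Eq.~\eqref{eq:BER}, the eigenvalues of $\gamma^T$ solve
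\begin{align}
\label{eq:eig}
\det\Big[\gamma(N+\gamma)-aM+\frac{4a}{\omega}\,v(\omega)G\Big]=0\,,\qquad\omega=N+2\gamma\,.
\end{align}
This is the reciprocity relation of Refs.~\cite{recip,Chen:2020uvt}, obtained here as a consequence. Reciprocity constrains only the eigenvalues, whereas Eq.~\eqref{eq:sol} fixes all four entries.

\subsection{Results through four loops}
Define
\begin{gather}
K_1=-4M_8G\,,\qquad K_2=(M_8-C_A)K_1\,,\qquad K_3=(2M_8-3C_A)K_2\,,\nn\\
A=M^2+K_1\,,\qquad B=MA+K_2\,,\qquad [j_1\dots j_k]=\prod_i(N-j_i\eps)^{-1}\,.
\end{gather}
Equation~\eqref{eq:T} gives $-4u_nG=K_n[0\,1\dots(2n-2)]$ for $n\le3$, and
\begin{align}
f_1&=M[0]\,,\qquad f_2=A[012]\,,\qquad f_3=B[02234]+AM[01224]\,,\nn\\
f_4&=MB[0234456]+MAM[0233446]+A^2[0123456]\nn\\
&\quad+BM[0223346]+AM^2[0122346]+K_3[0233456]\,.
\end{align}
We quote the results at $\eps=0$ and $N=1$, since Eq.~\eqref{eq:homog} restores $N$. The time-like splitting matrix is
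\begin{align}
\label{eq:gT}
\gamma^T_1&=M\,,\qquad \gamma_2^T=A-2M^2\,,\qquad \gamma_3^T=8M^3-\tfrac52MA-\tfrac72AM+K_2\,,\nn\\
\gamma_4^T&=-40M^4+\tfrac{65}{6}M^2A+\tfrac{43}{3}MAM+\tfrac{89}{6}AM^2-5A^2-4MK_2-6K_2M+K_3\,.
\end{align}
For the TMD FFs we find
\begin{align}
\label{eq:C}
C_1&=-2M\,,\qquad C_2=10M^2-\tfrac92A\,,\qquad C_3=-60M^3+\tfrac{163}{6}MA+\tfrac{95}{6}AM-7K_2\,,\nn\\
C_4&=390M^4-\tfrac{4217}{24}M^2A-\tfrac{1271}{12}MAM-\tfrac{779}{8}AM^2+\tfrac{359}{8}A^2\nn\\
&\quad+\tfrac{751}{12}MK_2+\tfrac{383}{12}K_2M-\tfrac{37}{4}K_3\,.
\end{align}
For the TMD PDFs, with $h_3=\{M,A\}+K_2$ and $h_4=\{M,h_3\}+A^2+K_3$,
\begin{align}
\label{eq:I}
I_1&=0\,,\qquad I_2=\tfrac12A\,,\qquad I_3=h_3+\tfrac16[M,A]\,,\nn\\
I_4&=\tfrac32h_4-\tfrac18A^2-\tfrac14C_AK_2+\tfrac7{12}[M,h_3]+\tfrac1{24}\big[M,[M,A]\big]\,.
\end{align}
Table~\ref{tbl:num} lists the three- and four-loop terms for QCD.

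\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|l|l|}
\hline
Function&Entry&\multicolumn{1}{c|}{Three loops}&\multicolumn{1}{c|}{Four loops}\\ \hline\hline
$\Delta P^T$&$qq$&$-1.7284-55.407N_f$&$2.0324+199.49N_f-0.79012N_f^2$\\
$(\ln^4z,\ \ln^6z)$&$qg$&$-251.81N_f+1.7778N_f^2$&$833.30N_f-16.301N_f^2$\\
&$gq$&$679.41-4.7407N_f$&$-2246.4+42.285N_f$\\
&$gg$&$2808-71.037N_f$&$-9230.4+356.74N_f-0.79012N_f^2$\\ \hline
$C$&$qq$&$-2.0247-86.459N_f$&$2.6753+283.48N_f-1.2614N_f^2$\\
$(\ln^5z,\ \ln^7z)$&$qg$&$-395.37N_f+3.0222N_f^2$&$1206.5N_f-23.448N_f^2$\\
&$gq$&$1036.4-8.0593N_f$&$-3146.9+65.123N_f$\\
&$gg$&$4334.4-114.03N_f$&$-13179+524.41N_f-1.2614N_f^2$\\ \hline
$I$&$qq$&$-0.28642+2.5481N_f$&$-0.21740+5.2862N_f-0.16649N_f^2$\\
$(\ln^5x,\ \ln^7x)$&$qg$&$10.264N_f-0.35556N_f^2$&$18.982N_f-0.99242N_f^2$\\
&$gq$&$-27.898+0.94815N_f$&$-52.103+2.7452N_f$\\
&$gg$&$-100.8+5.6741N_f$&$-192.86+15.271N_f-0.16649N_f^2$\\ \hline
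\end{tabular}
\caption{Coefficients of the leading logarithms in the singlet helicity sector for $N_c=3$, from Eqs.~\eqref{eq:gT}--\eqref{eq:I}. The expansion parameter in this table is $\as/(4\pi)$, as in Refs.~\cite{Zhu:proc,Zhu:hel}.}
\label{tbl:num}
\end{table}

\subsection{Comparison with the literature}
The matrix $\gamma_2^T$ reproduces the $\ln^2z$ terms of the NLO time-like splitting functions, which follow from the space-like ones by analytic continuation~\cite{Stratmann:1996hn}. In the non-singlet sector, Eq.~\eqref{eq:eig} is the relation obeyed by the NNLO time-like kernels~\cite{Mitov:2006ic}.

In the normalization of Table~\ref{tbl:num}, $I_2$ gives $\frac13N_f(C_F+2C_A)\ln^3x$ in the $qg$ channel. Its $C_A$ part agrees with the term $\frac43C_AN_fT_F\ln^3x$ of Ref.~\cite{Zhu:hel}. A further test of $I_2$ comes from the space-like NNLO kernels, for which Eq.~\eqref{eq:master} gives $\gamma_3^S=h_3+[M,I_2]$. The coefficients of $\ln^4x$ are
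\begin{align}
qg:\ -\tfrac{151}{3}N_f+\tfrac{16}{9}N_f^2\,,\qquad gq:\ \tfrac{11512}{81}-\tfrac{128}{27}N_f\,,\qquad gg:\ 504-\tfrac{766}{27}N_f\,,
\end{align}
in agreement with Ref.~\cite{Moch:2014sna}. The off-diagonal entries require the commutator. We have not compared the three-loop column of Table~\ref{tbl:num} with the full expressions of Ref.~\cite{Zhu:hel}, which were not used as input.

For pure gluons, Eq.~\eqref{eq:BER} gives $h_4=504\,C_A^4$, while the dipole equations give $496\,C_A^4$~\cite{Borden}. Our $I_n$ rest on the BER equations. Our time-like derivation uses neither formalism and yields $\gamma_4^T=-5128\,C_A^4$. This is the value reciprocal to that of BER; the dipole result would correspond to $-5136\,C_A^4$.

\section{Small-$z$ and small-$x$ resummation for helicity TMDs}
In the non-singlet sectors and for pure gluons, $M$, $M_8$ and $G$ are numbers, and Eq.~\eqref{eq:master} can be integrated. A prime denotes the derivative with respect to the moment.

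\subsection{TMD FFs}
Substitute $f_n(N)=\hat f_n(N-(n-1)\eps)$ in Eq.~\eqref{eq:T}, and likewise for $u_n$. The products become $\sum_{k+l=n}\hat f_k(N+l\eps)\hat f_l(N-k\eps)$, whose $\mathcal O(\eps)$ term cancels under $k\leftrightarrow l$. The difference quotient becomes even in $\eps$. Hence $\hat u=v+\mathcal O(\eps^2)$.

The only $\mathcal O(\eps)$ source for $\hat f$ is the term $-4G\,\hat u_{n-1}(N-\eps)/(N+(n-1)\eps)$. Using the homogeneity relation $2t\partial_tv=v-Nv'$, we find
\begin{align}
H=h+\eps\big[\delta-(1+t\partial_t)h'\big]+\mathcal O(\eps^2)\,,\qquad \delta=\frac{2tG\,(Nv)'}{N^2(N-2h)}\,.
\end{align}
The orders $\eps^0$ and $\eps^1$ of Eq.~\eqref{eq:master} are then
\begin{align}
\gamma^T=h\,,\qquad (1-2h')\frac{d\ln C}{d\ln t}=\frac{dh'}{d\ln t}+h'-\delta\,,
\end{align}
where $h$, $h'$ and $\delta$ are evaluated at $\omega=N+2\gamma^T(N,t)$. The first relation implies $(1-2h')^{-1}=1+2\partial_N\gamma^T$ and $\omega-2h=N$. The second therefore integrates to
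\begin{align}
\label{eq:Cclosed}
C(N,a)=\sqrt{\partial_N\omega}\ \exp\int_0^a\frac{dt}{t}\Big[\partial_N\gamma^T-\frac{2tG}{N\omega^2}\,\partial_N\big(\omega\,v(\omega)\big)\Big]\,,
\end{align}
with the prefactor taken at $t=a$.

As a check, unpolarized soft gluons have $H=2C_At/(N-2\eps)$, with $N$ counted from their pole. This has the above form with $\delta=0$. Equation~\eqref{eq:Cclosed} then gives the known result $(1+16C_Aa/N^2)^{-1/4}$~\cite{Luo:2020epw}.

\subsection{TMD PDFs}
Write $u^S=v+\eps\dot v+\dots$ and $f^S=h+\eps\dot h+\dots$. Equation~\eqref{eq:Sp} gives
\begin{align}
(N-2v-C_At\,\partial_N)\,\dot v=\tfrac12(Nv)'\,,\qquad (N-2h)\,\dot h=h-t\partial_th-4tG\dot v/N\,.
\end{align}
The first equation has a unique solution as a power series in $t$. Substitution, with the help of Eq.~\eqref{eq:BER} and its derivative, shows that it is
\begin{align}
\dot v=\frac{2v^2-Nv+(4M_8t-2C_At-N^2)\,v'}{6C_At}\,.
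\end{align}
Equation~\eqref{eq:master} reduces to $\gamma^S=h$ and $t\partial_t\ln I=-\dot h$, so that
\begin{align}
\label{eq:Iclosed}
I(N,a)=\Big(1-\frac{2h}{N}\Big)^{-1/2}\exp\Big[-\int_0^a\frac{dt}{t}\,\frac{h-4tG\dot v/N}{N-2h}\Big]\,.
\end{align}

\subsection{Elementary cases}
For $\Delta q-\Delta\bar q$ we have $G=0$. With $\xi=C_Fa/N^2$ and $s_\pm=\sqrt{1\pm4\xi}$, one has $\gamma^T=N(s_+-1)/2$ and
\begin{align}
\label{eq:ladder}
C&=\frac{2}{(1+s_+)\sqrt{s_+}}=1-2\xi+\tfrac{11}{2}\xi^2-17\xi^3+\tfrac{447}{8}\xi^4+\dots\,,\nn\\
I&=\frac{1+s_-}{2\sqrt{s_-}}=1+\tfrac12\xi^2+2\xi^3+\tfrac{59}{8}\xi^4+\dots\,.
\end{align}
For the transversity combination $\delta q-\delta\bar q$, the space-like double logarithms appear at order $x$. They obey the same ladder equation with $C_F\to2C_F$ and $N\to N+1$~\cite{Kirschner:1996jj}. The second line of Eq.~\eqref{eq:ladder}, with $\xi=2C_Fa/(N+1)^2$, thus also gives the $x\ln^{2n-1}x$ terms in the matching of that TMD PDF.

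For pure gluons, $M_8=2C_A$ and $v=2\bar aN/(N^2-\bar a)$, where $\bar a=C_Aa$. Equation~\eqref{eq:eig} becomes $N^2=\omega^2-16\bar a+32\bar a^2/(\omega^2-\bar a)$, with the solution
\begin{align}
\label{eq:glue}
\gamma^T_{gg}=\frac12\left[\sqrt{\frac{N^2+17\bar a+\sqrt{N^4+30\bar aN^2+97\bar a^2}}{2}}-N\right].
\end{align}
Its possible branch points, $N^2=(-15\pm8\sqrt2)\,\bar a$ and $N^2=-48\bar a$, all lie on the imaginary axis. The resummed time-like kernel therefore has no power growth at small $z$. In contrast, the space-like kernel grows as $x^{-\omega_0}$, with $\omega_0^2=(17+\sqrt{97})\,\bar a/2$. This intercept reappears in fragmentation as $\gamma^T_{gg}(N=0)=\omega_0/2$.

In powers of $\bar a/N^2$, Eq.~\eqref{eq:Cclosed} has the coefficients $-8$, $124$, $-2408$, $51250$, and Eq.~\eqref{eq:Iclosed} has $0$, $4$, $56$, $750$. These numbers and the expansions~\eqref{eq:ladder} agree with Eqs.~\eqref{eq:C} and \eqref{eq:I}.

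\subsection{Joint resummation with Sudakov logarithms}
At fixed $\zeta$, the evolution of a TMD in $\mu$ and $\zeta$ does not depend on the momentum fraction~\cite{Collins:1984kg}. The logarithms of $x$ and $z$ therefore reside in the boundary value at $\mu=\sqrt\zeta=\mu_b$, which we have computed. In each flavor sector,
\begin{align}
\label{eq:joint}
g^i_{1L}(x,b_\perp,\mu,\zeta)&=e^{-\mathcal S_i}\int\frac{dN}{2\pi i}\,x^{-N}\sum_jI_{ij}\big(N,a(\mu_b)\big)\,\Delta f_j(N,\mu_b)\,,\nn\\
\Delta D^i(z,b_\perp/z,\mu,\zeta)&=e^{-\mathcal S_i}\int\frac{dN}{2\pi i}\,z^{-N}\sum_j\Delta d_j(N,\mu_b)\,C_{ji}\big(N,a(\mu_b)\big)\,,\nn\\
\mathcal S_i&=\int_{\mu_b}^\mu\frac{d\mu'}{\mu'}\Big[\gamma^i_{\rm cusp}\ln\frac{\zeta}{\mu'^2}+\gamma^i_H\Big]-\frac12\gamma^i_R(\mu_b)\ln\frac{\zeta}{\mu_b^2}\,.
\end{align}
The cusp, hard and rapidity anomalous dimensions are normalized as in Ref.~\cite{Zhu:hel}. The collinear PDFs $\Delta f$ and FFs $\Delta d$ evolve with $\gamma^S$ and $\gamma^T$. To retain the fixed-order accuracy, one adds our terms with $n\ge4$ to the exact three-loop coefficients and kernels.

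\section{Conclusion}
We have extended the leading small-$z$ and small-$x$ terms of the helicity TMD matching coefficients, and of the time-like helicity splitting functions, from three loops to all orders. The singlet results are given by a recursion that we solved explicitly through four loops, and the non-singlet and pure-gluon results are given in closed form. The time-like equations were derived from soft theorems, while the space-like coefficients take the BER equations as input.

Only the highest logarithm at each order is determined. The lower logarithms are numerically important at accessible momentum fractions, and they will be needed before Eq.~\eqref{eq:joint} can be used for precision spin physics at the Electron-Ion Collider. Transversity fragmentation requires the soft-quark expansion beyond leading power and also remains open.

\end{document}
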